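# The Penrose inequality with matter density, by symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bray and Zhang proved a Riemannian Penrose inequality with an explicit matter term and no sign condition on the scalar curvature. Their proof rests on the convergence of Bray's conformal flow to a Schwarzschild metric. We replace that convergence theorem by a half-page argument that involves no curvature. The limiting conformal factor is an average of capacitary potentials, and symmetrizing these potentials gives the sharp lower bound for the limiting mass. We prove the remaining steps directly, and we also recover the spinor identity of Bray and Zhang.

## 1. Introduction

### 1.1. The theorem

Let $(M,g)$ be a complete harmonically flat 3-manifold with scalar curvature $R$ and a chosen end of mass $m$. The end is $\{r=|x|\ge r_0\}\subset\mathbb R^3$, and on it
$$g=h^4\delta,\qquad \Delta_\delta h=0,\qquad h=1+\frac m{2r}+O(r^{-2}).$$
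In particular $R=0$ there. Let $\Sigma_0\ne\emptyset$ be the outermost minimal surface and $A$ its area. As in [HI], *outermost* means that the exterior contains no other compact immersed minimal surface. We take $r_0$ so large that the end lies outside $\Sigma_0$ and $\frac12\le h\le2$.

Bray's *conformal flow* consists of metrics $g_t=u_t^4g$ and smooth compact surfaces $\Sigma_t$ with closed exteriors $M_t$, for $t\ge0$. Let $w_t$ be the capacitary potential of $\Sigma_t$: it equals $1$ on and inside $\Sigma_t$, is $g$-harmonic on $M_t$, and tends to $0$ at infinity. The flow equation is
$$u_t=1-\int_0^te^{-s}(1-w_s)\,ds=e^{-t}+\int_0^te^{-s}w_s\,ds. \tag{1}$$
The regions $M_t$ decrease, and $u_t$ is smooth on $M_t$. The surface $\Sigma_t$ is $g_t$-minimal and has least $g_t$-area among surfaces enclosing $\Sigma_0$.

The flow is constructed in [B, Theorem 2], and the construction does not use the sign of $R$ (see also [BiZ, §2]). Bray and Zhang work with this flow. Their definition [BZ, Definition 1.2] also stipulates:

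**(O)** $\Sigma_t$ is the outermost minimal surface of $g_t$.

As in [BZ], the flow is part of the data of the theorem, and (O) is a hypothesis on it. We use (O) only to identify the topology of $M_t$.

Let $\nu$ be the $g$-unit normal of $\Sigma_t$ pointing into $M_t$. Define $g$-harmonic functions on $M_t$ as follows.

- $\phi_{t,1}$ equals $u_t/2$ on $\Sigma_t$ and tends to $e^{-t}$ at infinity, and $\phi_{t,2}=u_t-\phi_{t,1}$.
- $p_t$ and $q_t$ satisfy $\partial_\nu p_t=p_t\,\partial_\nu\log u_t$ and $q_t=0$ on $\Sigma_t$. Both are asymptotic to $e^{-3t}x_1$, in the sense that $hp_t$ and $hq_t$ equal $e^{-3t}x_1+O(r^{-1})$.

Put $U_{t,1}=(p_t+q_t)/\phi_{t,1}$ and $U_{t,2}=(p_t-q_t)/\phi_{t,2}$, and let $t(x)=\inf\{t:x\notin M_t\}$. The Hessian of a function $U$ in the metric $\phi^4g$ is
$$\mathcal H_\phi U=\nabla^2U-2\phi^{-1}\big(d\phi\otimes dU+dU\otimes d\phi-\langle\nabla\phi,\nabla U\rangle g\big).$$
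With norms taken in $g$, set
$$Q(x)=\sum_{j=1}^2\int_0^{t(x)}|\nabla U_{t,j}|\,dt,\qquad
P(x)=\sum_{j=1}^2\int_0^{t(x)}\frac{|\mathcal H_{\phi_{t,j}}U_{t,j}|^2}{|\nabla U_{t,j}|}\,dt .$$
The quotient is taken to be zero at critical points. The integrands are measurable in $t$, since $\Sigma_t$ varies continuously except at countably many jump times [B, §4].

**Theorem A** ([BZ, Theorem 1.3]). *If $\Sigma_0$ is connected, then $RQ$ and $P$ are integrable, and*
$$m\ \ge\ \sqrt{\frac A{16\pi}}+\frac1{16\pi}\int_M(RQ+P)\,dV.$$
*No sign is assumed for $R$.*

In [BZ] the factor $\phi_{t,1}$ is printed in both summands of $P$. This is a misprint. Their derivation gives $\phi_{t,2}$ for $j=2$, and this is needed for $P$ to vanish on Schwarzschild.

### 1.2. Previous proofs and what is new

For $R\ge0$, the inequality $m\ge\sqrt{A/16\pi}$ is due to Huisken and Ilmanen [HI] for connected horizons and to Bray [B] in general. Versions with a matter term were obtained by Bray and Khuri [BK] from inverse mean curvature flow, and by Han and Khuri [HK] and Bray and Zhang [BZ] from the conformal flow.

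A conformal flow proof must estimate the derivative of the mass $m(t)$ of $g_t$. It must also compare $m(t)$ with $\sqrt{A/16\pi}$ as $t\to\infty$, and this is the long part.

- Bray [B, §§8–12] proves convergence to Schwarzschild. He uses curvature estimates for the horizons, a Harnack-type inequality of Bray and Iga, a quantitative rigidity statement for the positive mass theorem, and Hausdorff limits of rescaled horizons. Bray and Zhang invoke this argument, with a modification to allow $R<0$.
- Bray and Lee [BL] streamline the argument. They still need quantitative rigidity and an analysis of the limiting horizon.
- The recent all-dimensional treatments [BiZ, OA] follow Bray and Lee at this step.

Our new ingredient is a direct proof that
$$\limsup_{t\to\infty}m(t)\ge\sqrt{A/16\pi}$$
(Proposition 2). It uses no curvature, no positive mass theorem, no compactness argument, and no information on the shape or position of $\Sigma_t$. Schwartz [Sc] used symmetrization of a single potential to bound mass by volume. Here we symmetrize all the potentials along the flow at once, which gives the sharp bound by area.

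We also prove the other inputs that [BZ] quotes. Lemma 1 is a short replacement for [B, §5]. Lemma 3 is a case of the level set inequality of [St, BKKS, HMT], which we prove directly, using slabs to shorten the computation at infinity. Lemmas 4 and 5 show that $RQ$ is integrable.

Apart from textbook facts, the proof of Theorem A uses two classical results.

**Poincaré–Faber–Szegő inequality** [PS]. If $\xi$ is Lipschitz on $\mathbb R^3$, tends to $0$ at infinity, and $\int|D\xi|^2dx\le4\pi a$, then the volume of $\{\xi\ge1\}$ is at most that of the ball $B_a$.

**Topology of exteriors** ([MSY]; [HI, Lemma 4.1]). The region outside the outermost minimal surface of an asymptotically flat 3-manifold is diffeomorphic to $\mathbb R^3$ minus finitely many open balls with disjoint closures. No curvature assumption is needed.

## 2. The mass at large times

We use the following standard facts throughout. If $\phi>0$ is $g$-harmonic, then $\phi^4g$ has scalar curvature $\phi^{-4}R$, and $f$ is $\phi^4g$-harmonic exactly when $\phi f$ is $g$-harmonic. In particular, on the end, $h$ times a $g$-harmonic function is Euclidean harmonic. All expansions at infinity below may therefore be differentiated.

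Each $M_t$ is connected, since discarding a bounded component would lower the area of $\Sigma_t$. Write $w_t=c(t)/r+O(r^{-2})$. By the maximum principle, $w_t$ and $c(t)$ are nondecreasing in $t$. By (1), $e^{-t}\le u_t\le1$, and $u_t$ decreases to
$$u_\infty=\int_0^\infty e^{-s}w_s\,ds.$$
The metric $(\alpha+\beta/r+\cdots)^4\delta$ has mass $2\alpha\beta$. Expanding $hu_t$ therefore gives
$$m(t)=e^{-2t}m+2e^{-t}b(t),\qquad b(t)=\int_0^te^{-s}c(s)\,ds. \tag{2}$$
In particular $m(t)$ is locally Lipschitz.

**Lemma 1.** *The $g_t$-area $A(t)$ of $\Sigma_t$ equals $A$ for all $t$.*

*Proof.* For $s<t$ we have $0\le u_s-u_t\le(t-s)(1-w_s)$. The least area property gives
$$0\le A(s)-A(t)\le\int_{\Sigma_t}(u_s^4-u_t^4)\,dA_g\le4(t-s)\int_{\Sigma_t}(1-w_s)\,dA_g .$$
Since $|\Sigma_t|_g\le e^{4t}A$, the function $A(t)$ is locally Lipschitz. Green's identity for $1-w_s$ and $1-w_t$ on $M_t$ gives
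$$\int_{\Sigma_t}(1-w_s)|\nabla w_t|\,dA_g=4\pi\big(c(t)-c(s)\big),$$
and $\min_{\Sigma_t}|\nabla w_t|>0$ by the Hopf lemma. So the left derivative of $A(t)$ vanishes wherever the monotone function $c$ is continuous. Thus $A'(t)=0$ almost everywhere. ∎

By Lemma 1, every coordinate sphere $S_r$ in the end has $g_t$-area at least $A$. Letting $t\to\infty$,
$$\int_{S_r}h^4u_\infty^4\,dA_\delta\ge A. \tag{3}$$

**Proposition 2.** $\displaystyle\limsup_{t\to\infty}m(t)\ge\sqrt{A/16\pi}$.

*Proof.* Let $\mu>\limsup m(t)$ be finite. We show that $A\le16\pi\mu^2$. By (2), $\limsup m(t)=\limsup 2e^{-t}b(t)\ge0$. Choose $\theta>1$ with $\theta\limsup m(t)<\mu$, and $r_1\ge r_0$ with $h^{-2}\le\theta$ for $r\ge r_1$. Put $a(s)=\theta c(s)+r_1$.

Let $0<\lambda<1$. The flux of $w_s$ through each regular level set is $4\pi c(s)$, so $\int_{\{w_s<\lambda\}}|\nabla w_s|^2dV=4\pi\lambda c(s)$. On the end, $|\nabla w_s|^2dV=h^2|Dw_s|^2dx$. Hence the function
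$$\xi=\min\{1,\ \lambda^{-1}\max(w_s,r_1/r)\},$$
extended by $1$ to $B_{r_1}$, has Euclidean energy at most $4\pi a(s)/\lambda$. By the Poincaré–Faber–Szegő inequality, the Euclidean volume of
$$E(s,\lambda)=\{r\ge r_1,\ w_s>\lambda\}$$
is at most that of the ball $E^*(s,\lambda)=B_{a(s)/\lambda}$.

For $r\ge r_1$ we have $u_\infty=\int_0^\infty\!\int_0^1e^{-s}\,\mathbf 1_{E(s,\lambda)}\,d\lambda\,ds$. We compare it with
$$Z=\int_0^\infty\!\!\int_0^1e^{-s}\,\mathbf 1_{E^*(s,\lambda)}\,d\lambda\,ds=\int_0^\infty e^{-s}\min\Big(1,\frac{a(s)}r\Big)ds .$$
Concentric balls are nested. So for any four of the sets $E$ and any $\rho$,
$$|B_\rho\cap E_1\cap\dots\cap E_4|\le\min\big(|B_\rho|,|E_1^*|,\dots,|E_4^*|\big)=|B_\rho\cap E_1^*\cap\dots\cap E_4^*|.$$
Integrating over the four pairs $(s,\lambda)$ gives
$$\int_{B_\rho\setminus B_{r_1}}u_\infty^4\,dx\le\int_{B_\rho}Z^4\,dx. \tag{4}$$

Split the integral defining $Z$ at $s=t$. For all large $t$ and all $r$,
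$$Z\le\frac{\theta b(t)+r_1}r+e^{-t}\le\frac{\mu e^t}{2r}+e^{-t}.$$
For large $r$ we may take $e^{2t}=2r/\mu$, which gives $Z^4\le4\mu^2/r^2$. Also $Z\le1$ everywhere. So as $\rho\to\infty$ the right side of (4) is at most $16\pi\mu^2\rho+O(1)$. By (3), the left side is at least $A\rho-o(\rho)$. Hence $A\le16\pi\mu^2$. ∎

## 3. The derivative of the mass

Fix $t$ and drop it from the notation where convenient. We use the doubling of Bunting and Masood-ul-Alam, as in [B]. By uniqueness for the Dirichlet problem,
$$\phi_1=\tfrac12\big(u_t+e^{-t}(1-w_t)\big),\qquad \phi_2=\tfrac12\Big(e^{-t}w_t+\int_0^te^{-s}w_s\,ds\Big).$$
Therefore
$$\tfrac12w_0\le\phi_2\le\phi_1\le1,\qquad \phi_1\ge\tfrac12e^{-t}. \tag{5}$$
Put $\gamma_j=\phi_j^4g$ and $f_j=U_j/2$, so that $f_j$ is $\gamma_j$-harmonic on $M_t$.

In the coordinates $y=e^{-2t}x$ on the end, with $W=e^th\phi_1$, we have
$$\gamma_1=W^4\,|dy|^2,\qquad W=1+\frac{\tilde m}{2|y|}+O(|y|^{-2}),\qquad f_1=\frac{y_1+O(|y|^{-1})}W, \tag{6}$$
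where $\tilde m=e^{-2t}m+e^{-t}b(t)-e^{-2t}c(t)$. Differentiating (2) gives
$$m'(t)=-2\tilde m\quad\text{for almost every }t. \tag{7}$$

On $\Sigma=\Sigma_t$ we have $\phi_1=\phi_2=u/2$. So $\gamma_1$ and $\gamma_2$ induce the same metric on $\Sigma$, and $f_1=f_2=p/u=:z$ there. Let $\nu_j=\phi_j^{-2}\nu$ and $\eta_j=\partial_{\nu_j}f_j$. The mean curvature of $\Sigma$ in $\gamma_j$ is $H_j=\phi_j^{-2}(H+4\partial_\nu\log\phi_j)$, where $H$ is its mean curvature in $g$. Since $\phi_1+\phi_2=u$,
$$\eta_1+\eta_2=8u^{-3}(\partial_\nu p-p\,\partial_\nu\log u)=0,\qquad H_1+H_2=8u^{-2}(H+4\partial_\nu\log u)=0. \tag{8}$$
The last equality says that $\Sigma$ is $g_t$-minimal.

The functions $h\phi_2>0$ and $h(p-q)$ are Euclidean harmonic near infinity and tend to $0$. By the Kelvin transform, $\gamma_2$ and $f_2$ extend smoothly to $X_2=M_t\cup\{\infty\}$. Glue $(X_2,\gamma_2,f_2)$ to $(X_1=M_t,\gamma_1,f_1)$ along $\Sigma$, and call the result $(X,\gamma,f)$. We differentiate only on the two smooth sheets.

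**Lemma 3.** *Under the hypotheses of Theorem A,*
$$32\pi\tilde m\ge\sum_{j=1}^2\int_{M_t}\Big(\frac{|\mathcal H_{\phi_j}U_j|^2}{|\nabla U_j|}+R|\nabla U_j|\Big)dV. \tag{9}$$

*Proof.* In the rest of this proof, derivatives, norms and measures refer to $\gamma$. When (9) is rewritten in this metric all powers of $\phi_j$ cancel, and it becomes
$$8\pi\tilde m\ge\frac12\int_X\Big(\frac{|\nabla^2f|^2}{|\nabla f|}+R_\gamma|\nabla f|\Big). \tag{10}$$
Where $\nabla f\ne0$, the Bochner formula and the Gauss equation give Stern's identity [St]
$$\Delta|\nabla f|=\frac12\Big(\frac{|\nabla^2f|^2}{|\nabla f|}+R_\gamma|\nabla f|\Big)-K|\nabla f|, \tag{11}$$
where $K$ is the Gauss curvature of the level set. For large $L$, let $D$ be the slab $\{|f|\le L\}$ with the part $y_2^2+y_3^2>L^4$ of the end of $X_1$ removed. It is compact and contains $X_2$. We integrate (11) over $D$.

*Step 1: the flux through $\partial D$.* By (6),
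$$|\nabla f|=1-\frac{3\tilde m}{2|y|}+\frac{\tilde m\,y_1^2}{2|y|^3}+O(|y|^{-2}).$$
The lateral boundary has area $O(L^3)$, and $\nabla|\nabla f|=O(L^{-4})$ on it. The faces $\{f=\pm L\}$ are graphs $y_1=\pm L+O(1)$ with slope $O(|y|^{-1})$. Up to $O(1/L)$, the outward flux of $\nabla|\nabla f|$ through each face is
$$\tilde m\int_{\{y_1=L\}}\Big(\frac{5L}{2|y|^3}-\frac{3L^3}{2|y|^5}\Big)dy_2\,dy_3=\tilde m(5\pi-\pi).$$
So the total flux through $\partial D$ is $8\pi\tilde m+O(1/L)$.

*Step 2: the flux through $\Sigma$.* Let $\mathrm{II}_j=\nabla\nu_j$ be the two second fundamental forms, and let $B=\mathrm{II}_1+\mathrm{II}_2$. By (8), $B$ is trace-free and $|\nabla f|$ has the same value on both sides of $\Sigma$. Since $f_j$ is harmonic,
$$\nabla^2f_j(\nabla f_j,\nu_j)=\langle\nabla z,\nabla\eta_j\rangle-\eta_j\Delta_\Sigma z-H_j\eta_j^2-\mathrm{II}_j(\nabla z,\nabla z).$$
By (8), the sum over $j$ is $-B(\nabla z,\nabla z)$.

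Put $\psi_\epsilon=(|\nabla f|^2+\epsilon)^{1/2}$. The outward fluxes of $\nabla\psi_\epsilon$ from the two sheets through $\Sigma$ add up to $\int_\Sigma B(\nabla z,\nabla z)/\psi_\epsilon$. As $\epsilon\to0$ this tends to
$$J=\int_{\Sigma\cap\{\nabla z\neq0\}}\frac{B(\nabla z,\nabla z)}{|\nabla f|}.$$
The Bochner formula gives $\Delta\psi_\epsilon\ge-|\mathrm{Ric}|\,|\nabla f|$. By the divergence theorem and Fatou's lemma, $\Delta|\nabla f|$ is integrable on $D\cap\{\nabla f\ne0\}$, and
$$\int_{D\cap\{\nabla f\ne0\}}\Delta|\nabla f|\le8\pi\tilde m+J+O(1/L). \tag{12}$$

*Step 3: topology.* Since $\Sigma_0$ is connected and outermost, $M_0$ is diffeomorphic to $\mathbb R^3$ minus one ball. In this copy of $\mathbb R^3$, each component of $\Sigma_t$ bounds its own component of the complement of the connected set $M_t$. Adding to $M_t$ a component that does not contain the ball would lower the area. So $\Sigma_t$ is connected. By (O), $M_t$ is also $\mathbb R^3$ minus one ball, and hence $X$ is homeomorphic to $\mathbb R^3$.

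Almost every $\tau\in(-L,L)$ is a regular value of $f_1$, $f_2$ and $z$. For such $\tau$, the set $\Gamma_\tau=D\cap\{f=\tau\}$ is a compact piecewise smooth surface. By (6), its boundary is a single curve with total geodesic curvature $2\pi+O(L^{-2})$, uniformly in $\tau$.

A closed component of $\Gamma_\tau$ would bound a compact region in $X$. Integrate $\operatorname{div}((f-\tau)\nabla f)=|\nabla f|^2$ over that region. The terms on $\Sigma$ cancel by (8), so $\nabla f=0$ there, contradicting the regularity of $\tau$. Hence $\Gamma_\tau$ is connected and $\chi(\Gamma_\tau)\le1$.

*Step 4: Gauss–Bonnet.* Along $\{z=\tau\}\subset\Sigma$, let $e=\nabla z/|\nabla z|$ and let $e'$ be a unit tangent. The inward conormal of $\Gamma_\tau\cap X_j$ is $n_j=(|\nabla z|\nu_j-\eta_je)/|\nabla f|$, and the geodesic curvature is $k_j=\langle\nabla_{e'}e',n_j\rangle$. The quantity $\langle\nabla_{e'}e',e\rangle$ is intrinsic to $\Sigma$, so (8) gives
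$$k_1+k_2=-\frac{|\nabla z|}{|\nabla f|}B(e',e')=\frac{|\nabla z|}{|\nabla f|}B(e,e).$$
By the coarea formula on $\Sigma$, $\int_{-L}^L\int_{\{z=\tau\}}(k_1+k_2)\,d\tau=J$. Gauss–Bonnet on the two parts of $\Gamma_\tau$, together with Step 3, gives
$$\int_{\Gamma_\tau}K\le-\int_{\{z=\tau\}}(k_1+k_2)+O(L^{-2}).$$

Now divide (11) by $|\nabla f|$, integrate over $\Gamma_\tau$, and then integrate over $\tau$. By the coarea formula and (12),
$$\frac12\int_D\Big(\frac{|\nabla^2f|^2}{|\nabla f|}+R_\gamma|\nabla f|\Big)\le(8\pi\tilde m+J)-J+O(1/L).$$
Since $R_\gamma$ has compact support, letting $L\to\infty$ gives (10). ∎

## 4. Proof of Theorem A

To integrate (9) in time when $R$ changes sign, we need $\int|R|Q\,dV<\infty$.

**Lemma 4.** *For all large $t$, $M_t\subset\{r>r_0\}$.*

*Proof.* We use the standard density bound. Suppose that $x\in\Sigma_t$, that $|x|\ge2r_0$, and that $\lambda\le u_t\le\Lambda\lambda$ on the Euclidean ball $B(x,|x|/2)$. Then
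$$|\Sigma_t\cap B(x,|x|/2)|_{g_t}\ge\kappa(\Lambda)\,\lambda^4|x|^2,\qquad\kappa(\Lambda)>0. \tag{13}$$
Indeed, let $V(\sigma)$ be the Euclidean volume of either side of $\Sigma_t$ in $B(x,\sigma)$. Removing this ball from that side cannot lower the $g_t$-area, so $|\Sigma_t\cap B(x,\sigma)|_\delta\le C(\Lambda)V'(\sigma)$ for almost every $\sigma$. The isoperimetric inequality gives $V^{2/3}\le CV'$, hence $V\ge\sigma^3/C$ for both sides. The relative isoperimetric inequality then gives (13).

Let $\rho(t)$ be the least number $\ge2r_0$ with $\{r\ge\rho(t)\}\subset M_t$. It is nondecreasing. The maximum principle for $hw_s$ gives $w_s\le4\rho(s)/r$ on the end. So if $\rho(s)\le\ell e^{2s}$ for all $s\le t$, then (1) gives
$$e^{-t}\le u_t\le17e^{-t}\quad\text{at points of the end with } r\ge\ell e^{2t}/4. \tag{14}$$

We first bound the radius (compare [BL]). Fix $T$, let $\ell=\sup_{s\le T}e^{-2s}\rho(s)$, and choose $t\le T$ with $\rho(t)\ge\ell e^{2t}/2$. If $\rho(t)=2r_0$, then $\ell\le4r_0$. Otherwise some $x\in\Sigma_t$ has $|x|=\rho(t)$, and (13) and (14) give $A\ge\kappa(17)\ell^2/4$. Both bounds are independent of $T$. So we may fix $\ell$ with $\rho(t)\le\ell e^{2t}$ for all $t$.

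By Proposition 2 and (2), there are $\beta>0$ and $t_k\to\infty$ with $b(t_k)\ge\beta e^{t_k}$. In particular $c(t)\to\infty$, and so $\rho(t)\to\infty$. Put $\rho_k=4\ell e^{2t_k}$. After passing to a subsequence, the shells $N_k=\{\rho_k/2<r<3\rho_k/2\}$ are disjoint.

The function $h\int_0^{t_k}e^{-s}w_s\,ds$ is positive and Euclidean harmonic for $r>\rho_k/4$. It is at most $hu_\infty$, and its mean over $S_r$ is $b(t_k)/r$. Harnack's inequality and (14) give
$$C^{-1}e^{-t_k}\le u_t\le17e^{-t_k}\quad\text{on }N_k\text{ for }t\ge t_k,$$
with $C$ independent of $k$ and $t$. By (13), if $t\ge t_k$ and $\Sigma_t$ meets $S_{\rho_k}$, then $\Sigma_t\cap N_k$ has $g_t$-area at least some fixed $\varepsilon>0$.

Take an integer $n>A/\varepsilon$ and any $t\ge t_n$ with $\rho(t)>\rho_n$. Then $\Sigma_t$ misses $S_{\rho_k}$ for some $k\le n$. This sphere cannot lie in $M_t$, because adding $\{r\ge\rho_k\}$ to $M_t$ would then lower the area. So it is disjoint from the connected set $M_t$, and $M_t\subset\{r>\rho_k\}$. ∎

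**Lemma 5.** $\int_M|R|Q\,dV<\infty$.

*Proof.* By Lemma 4 there is $T_0$ such that $R=0$ on $M_t$ for $t\ge T_0$. It suffices to bound the $L^2$ norm of $\nabla f_j$ on $M_t\setminus\{r>r_0\}$, uniformly for $t\le T_0$.

Let $\rho=\rho(T_0)$. Fix a smooth cutoff $\omega$ supported in $\{r\ge2\rho\}$ and equal to $1$ for $r\ge3\rho$. Put $\zeta=f-\omega y_1/W$ on $X_1$ and $\zeta=f$ on $X_2$. Then $\zeta=O(1/r)$ on the end of $X_1$, and $\Delta_\gamma\zeta$ is supported in the shell $N=\{2\rho\le r\le3\rho\}\subset X_1$. It is uniformly bounded there, by (5) and interior estimates for $\phi_1$. Integration by parts using (8), followed by Hardy's inequality on $\{r\ge2\rho\}$, gives
$$\mathcal E:=\sum_j\int_{X_j}\phi_j^2|\nabla\zeta|_g^2\,dV_g=-\int_N\zeta\,\Delta_\gamma\zeta\,dV_\gamma\le C\|\zeta\|_{L^2(N)}\le C'\mathcal E^{1/2}.$$
So $\mathcal E$ is uniformly bounded. On $M_t\setminus\{r>r_0\}$ we have $\zeta=f_j$, and $\phi_j\ge w_0/2$ is bounded below independently of $t$. ∎

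*Proof of Theorem A.* Let $T\ge T_0$, and let $P_T$ be $P$ with the time integral restricted to $t\le T$. Integrate (9) over $[0,T]$. By (7), Lemma 5 and Fubini's theorem,
$$m\ge m(T)+\frac1{16\pi}\int_M(RQ+P_T)\,dV.$$
As $T\to\infty$, $P_T$ increases to $P$, and $\limsup m(T)\ge\sqrt{A/16\pi}$ by Proposition 2. Monotone convergence gives the inequality and the integrability of $P$. ∎

## 5. The spinor identity

The second theorem of [BZ], a close relative of a formula in [HK], also follows without convergence of the flow. In this section $R\ge0$, $\Sigma_0$ may be disconnected, and (O) is not needed.

Let $\psi_0$ be a constant unit spinor at infinity. Let $\mathbf p_t,\mathbf q_t$ be $g$-harmonic spinors on $M_t$ that tend to $e^{-2t}\psi_0$ and satisfy $i\nu\cdot\mathbf p_t=\mathbf p_t$ and $i\nu\cdot\mathbf q_t=-\mathbf q_t$ on $\Sigma_t$. By conformal covariance,
$$\Psi_1=\tfrac12\phi_1^{-2}(\mathbf p_t+\mathbf q_t),\qquad\Psi_2=\tfrac12\phi_2^{-2}(\mathbf p_t-\mathbf q_t)$$
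are harmonic spinors for $\gamma_1$ and $\gamma_2$ respectively. The densities of [BZ] are
$$Q^{\rm sp}=2\sum_j\int_0^{t(x)}\phi_j^2|\Psi_j|^2dt,\qquad P^{\rm sp}=8\sum_j\int_0^{t(x)}\phi_j^6\,|\nabla^{\gamma_j}\Psi_j|_{\gamma_j}^2\,dt.$$

**Theorem B** ([BZ, Theorem 1.6]). $\displaystyle m=\sqrt{\frac A{16\pi}}+\frac1{16\pi}\int_M(RQ^{\rm sp}+P^{\rm sp})\,dV$.

*Proof.* We integrate the Lichnerowicz formula $\frac12\Delta|\Psi_j|^2=|\nabla\Psi_j|^2+\frac14R_{\gamma_j}|\Psi_j|^2$ over $(M_t,\gamma_j)$ and sum over $j$.

On $\Sigma_t$ the Dirac equation reads $\nabla_{\nu_j}\Psi_j=\mathcal D_\Sigma\Psi_j-\frac12H_j\Psi_j$. The boundary Dirac operator $\mathcal D_\Sigma$ is the same for both sheets, and it anticommutes with Clifford multiplication by the unit normal. Since $\Psi_2=i\nu\cdot\Psi_1$ on $\Sigma_t$ and $H_1+H_2=0$, the boundary terms on $\Sigma_t$ cancel.

A Euclidean harmonic spinor with a limit at infinity differs from that limit by $O(r^{-2})$, because the Dirac equation excludes a $1/r$ term. Apply this to $h^2(\mathbf p_t\pm\mathbf q_t)$. On the first sheet, $|\Psi_1|^2=W^{-4}+O(|y|^{-2})$, so the flux at infinity is $4\pi\tilde m$. On the second, $\partial_r|\Psi_2|^2=O(1/r)$ and $\phi_2=O(1/r)$, so the flux at infinity is zero.

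By (7), $m(t)$ is therefore nonincreasing, and
$$m-\lim_{t\to\infty}m(t)=\frac1{16\pi}\int_M(RQ^{\rm sp}+P^{\rm sp})\,dV.$$
By Proposition 2 the limit is at least $\sqrt{A/16\pi}$.

For the reverse bound we use the capacity estimate of Bray and Miao [BM, Theorem 1]. It applies to an asymptotically flat 3-manifold of nonnegative scalar curvature that is diffeomorphic to $\mathbb R^3$ minus a bounded domain. If the boundary is connected and minimal, with area $A$, then its capacity is at most $\sqrt{A/16\pi}$.

For large $t$, Lemma 4 places $M_t$ in the end. The area comparison in Step 3 of Lemma 3 then shows that $\Sigma_t$ is connected, so the estimate applies to $(M_t,g_t)$. The $g_t$-harmonic function $e^{-t}(1-w_t)/u_t$ vanishes on $\Sigma_t$ and equals $1-(m(t)-\tilde m)/|y|+O(|y|^{-2})$. So the capacity is $m(t)-\tilde m$, and
$$m(t)+\tfrac12m'(t)\le\sqrt{A/16\pi}$$
for almost all large $t$. Integrating gives $m(t)\le\sqrt{A/16\pi}+Ce^{-2t}$. ∎

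The inequality "$\ge$" in Theorem B used neither Lemma 4 nor [BM]. Given the existence of the flow, Bray's Penrose inequality for any number of black holes in a harmonically flat manifold thus follows from Section 2 and Witten's argument on the double.
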